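\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
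\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\etBr}{et,Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\title[From descent obstructions to 0-cycles]{From descent obstructions for rational points to the Brauer-Manin obstruction for 0-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth, proper variety over a number field and let $f:Y\to X$ be a torsor under a linear algebraic group. Suppose that $f$-descent with unramified Brauer obstruction controls the rational points of $X$ over every finite extension. Balestrieri and Berg deduced that the same obstruction controls 0-cycles, under finiteness assumptions on the Brauer groups of the twists of $Y$. We show that the Brauer-Manin obstruction on $X$ already controls 0-cycles, and we remove the assumptions on Brauer groups. For weak approximation, no geometric hypothesis remains. For the Hasse principle, we need a condition on the Albanese map of $Y$, which holds if its image has dimension at most one and the Albanese variety of $X$ has finite Tate-Shafarevich group. We also treat all finite torsors at once, for a class of varieties whose fundamental groups may be infinite. We give applications to elliptic surfaces and to the \'etale-Brauer set for 0-cycles.
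\end{abstract}

\maketitle

\section{Introduction}

\subsection{Obstruction sets for rational points.}
Let $X$ be a smooth, proper, geometrically integral variety over a number field $k$. The Brauer-Manin set $X(\A_k)^{\Br}$ can be non-empty when $X(k)$ is empty \cite{Sko99}, and finer obstructions are obtained by first passing to a torsor. If $f:Y\to X$ is a torsor under a linear algebraic group $G$ over $k$ and $L/k$ is a finite extension, put
\[ X(\A_L)^{f,\Br_{nr}}:=\bigcup_{\tau\in H^1(L,G)}f^\tau\left(Y^\tau(\A_L)^{\Br_{nr}}\right). \]
When $Y$ is not geometrically connected, we only use adelic points lying on one geometrically integral component of $Y^\tau$. The intersection of these sets over all torsors on $X_L$ under finite groups is the \emph{\'etale-Brauer set} $X(\A_L)^{\etBr}$.

\subsection{Obstruction sets for 0-cycles.}
For 0-cycles, no such refinement should be needed. Let $Z_0^d(X_{\A_k})^{\Br}$ be the set of families of local 0-cycles of degree $d$ that are orthogonal to $\Br(X)$. The following conjecture goes back to Colliot-Th\'el\`ene, Sansuc, Kato and Saito (see \cite{CT95}).

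\begin{conj}\label{conj}
Let $d\in\Z$ and let $(z_v)_v\in Z_0^d(X_{\A_k})^{\Br}$.
\begin{enumerate}[label=(\alph*)]
\item There is a 0-cycle of degree $d$ on $X$.
\item For any $n\geq1$ and any finite set $S$ of places, there is a 0-cycle of degree $d$ on $X$ with the same image as $z_v$ in $\CH_0(X_{k_v})/n$ for all $v\in S$.
\end{enumerate}
\end{conj}

If (a), respectively (b), holds, we say that the Brauer-Manin obstruction is the only one to the Hasse principle, respectively to weak approximation, for 0-cycles of degree $d$.

Liang \cite{Lia13} showed, for rationally connected varieties, that these statements follow from their analogues for rational points over all finite extensions of $k$. His strategy was carried over to K3 surfaces and Kummer varieties in \cite{Ier21,BN21,Ier22}. Harpaz and Wittenberg \cite{HW16} treated fibrations into rationally connected varieties over the product of a curve and a projective space. Balestrieri and Berg \cite[Theorem 5.1]{BB} proved a version for a torsor $f$ with $Y$ geometrically integral. They assume that
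\begin{enumerate}[label=(\roman*)]
\item for every twist $Y^\tau$ over a finite extension $K/k$, the group $\Br_{nr}(Y^\tau)/\Br_0(Y^\tau)$ is finite, and it acquires no new elements over finite extensions of $K$ linearly disjoint from a fixed one;
\item for every finite extension $L/k$, the set $X(\A_L)^{f,\Br_{nr}}$ controls the Hasse principle, respectively weak approximation, for rational points.
\end{enumerate}
They conclude that (a), respectively (b), holds for $(z_v)_v$ in a certain subset $Z_0^d(X_{\A_k})^{f,\Br_{nr}}$ of the Brauer-Manin set. The passage to several torsors, and hence to the \'etale-Brauer obstruction, is left open in \cite[Remark 5.2]{BB}.

Since then, Linh \cite{Lin} has proved a descent theorem for 0-cycles that starts from the whole Brauer-Manin set, when $Y$ is rationally connected. Descent under connected groups is compared with the Brauer-Manin obstruction in \cite{Zha25,BGN,Bal26}. The paper \cite{BGN} also introduces \emph{refined} obstruction sets, generated by the norms of obstruction sets for rational points. It shows that the refined Brauer-Manin set is dense in the usual one under hypotheses close to (i).

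\subsection{Main results}
Hypothesis (i) forces the Albanese variety of $Y$ to vanish (see Lemma \ref{lem:A}). Our main aim is to go beyond this case. Albanese maps will always be those of smooth compactifications.

\begin{defn}\label{def:A}
An \emph{admissible fibration} is a dominant rational map $X\dashrightarrow B$ with geometrically integral generic fibre, where either $B=\Spec k$, or $B=C\times\PP^r$ with $r\geq0$ and $C$ a smooth, projective, geometrically integral curve whose Jacobian has finite Tate-Shafarevich group.

A torsor $f:Y\to X$ \emph{satisfies condition} (A) if there is an admissible fibration such that, for each component $Y_0$ of $\ol Y$, the Albanese map of $Y_0$ contracts the components of a general fibre of $Y_0\dashrightarrow\ol B$.
\end{defn}

Nothing is required of the degenerate fibres, and the finiteness assumption is empty for $C=\PP^1$. Condition (A) is implied by (i). It also holds whenever the Albanese image of $Y_0$ has dimension at most one and the Albanese variety of $X$ has finite Tate-Shafarevich group.

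\begin{thm*}[Theorem \ref{thm:main}(1)]
Let $f:Y\to X$ be a torsor under a linear algebraic group, satisfying \textup{(A)}. Assume that, for every finite extension $L/k$, the set $X(L)$ is non-empty whenever $X(\A_L)^{f,\Br_{nr}}$ is (respectively, that $X(L)$ is dense in $X(\A_L)^{f,\Br_{nr}}$, up to connected components at the infinite places). Then the Brauer-Manin obstruction is the only one to the Hasse principle (respectively, to weak approximation) for 0-cycles of any degree on $X$.
\end{thm*}

Thus the Brauer groups involved may be infinite modulo constants, and the torsor disappears from the conclusion. If density is assumed at all places, as it is in \cite{BB}, then no geometric hypothesis is needed.

\begin{thm*}[Theorem \ref{thm:WA}]
Let $f:Y\to X$ be any torsor under a linear algebraic group. If $X(L)$ is dense in $X(\A_L)^{f,\Br_{nr}}$ for every finite extension $L/k$, then Conjecture \ref{conj} holds for $X$.
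\end{thm*}

We can also use all finite torsors at once. In the next statement, $\pi_1(\ol X)$ may be infinite.

\begin{thm*}[Theorem \ref{thm:main}(2)]
Suppose that $X$ has an admissible fibration such that a smooth projective model of the geometric generic fibre has finite \'etale fundamental group. If the \'etale-Brauer obstruction is the only one to the Hasse principle (respectively, to weak approximation) for rational points on $X$ over every finite extension of $k$, then the Brauer-Manin obstruction is the only one to the Hasse principle (respectively, to weak approximation) for 0-cycles of any degree on $X$.
\end{thm*}

These results rest on a statement that holds for every $X$ and every $f$. For each $N$, the Brauer-Manin set for 0-cycles is approximated by combinations of adelic \emph{points} on twists of $Y$ that are orthogonal to the $N$-torsion of the unramified Brauer group (Theorem \ref{thm:approx}(1)). This torsion subgroup is in general infinite modulo constants and grows with the field, so Hilbert's irreducibility theorem does not control it. In \S\ref{sec:fib} we achieve orthogonality by allowing ramification at auxiliary primes, and we then cancel this ramification on a curve. Torsors are treated in \S\ref{sec:desc}. In \S\ref{sec:limit} we pass from the $N$-torsion to the whole Brauer group, and it is this step that requires condition (A). The main theorems are proved in \S\ref{sec:main}. In \S\ref{sec:app} we give applications and describe the cases that we do not reach.

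\subsection{Notation and terminology}
A variety is \emph{nice} if it is smooth, projective and geometrically integral. A bar over a variety denotes base change to an algebraic closure. For a finite set $S$ of places of $k$ and a finite extension $K/k$, we write $\calO_{K,S}$ for the ring of $S$-integers of $K$. For an abelian group $A$, we write $A[N]$ and $A\{\ell\}$ for its $N$-torsion and its $\ell$-primary torsion. The superscript $\Br[N]$ denotes orthogonality to the $N$-torsion of the Brauer group, and similarly for $\Br_{nr}[N]$. A point with values in a field is \emph{inert} in a finite \'etale cover if its fibre is connected. We will often use that $2\Br(k)$ is divisible.

\section{Approximation for 0-cycles}\label{sec:approx}

Let $L/k$ be a finite extension and let $W$ be an $L$-variety with a $k$-morphism to $X$. By pushforward, a point of $W(\A_L)$ defines an adelic 0-cycle of degree $[L:k]$ on $X$.

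\begin{defn}
An adelic 0-cycle $z\in Z_0^d(X_{\A_k})$ is \emph{approximated} by a collection of such points if, for every $n\geq1$ and every finite set $S$ of places, some $\Z$-linear combination of these points and of global 0-cycles has degree $d$ and has the same image as $z$ in $\CH_0(X_{k_v})/n$ for all $v\in S$.
\end{defn}

The condition on the degree is automatic: one multiplies $n$ by the degree of a closed point and then adds a multiple of that point. By the Chinese remainder theorem, it suffices to treat prime powers $n$. Approximation is transitive.

Recall that any 0-cycle on a smooth variety is rationally equivalent to one supported on a given dense open subset. Consequently, if a morphism $X'\to X$ of smooth, proper, geometrically integral varieties has a rational section, then adelic 0-cycles lift to $X'$ up to rational equivalence, and orthogonality to $\Br$ or to $\Br[N]$ is preserved.

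Let $V$ be a smooth, quasi-projective, geometrically integral variety of dimension $e$, and let $h_0(V)$ be its Suslin homology of degree 0. The pairing with $\Br(V)$ factors through $h_0(V)$. We use the following results.
\begin{enumerate}[label=(R\arabic*)]
\item Over a local field $F$, the map $(\Sym^mV)(F)\to h_0(V)/n$ is locally constant (Wittenberg, see \cite[Proposition 4.6]{BB}).
\item The cycle map $h_0(V)\to H_c^{2e}(V,\mu_N^{\otimes e})$ is compatible with the pairings with $H^2(V,\mu_N)$. Over a $p$-adic field, these two cohomology groups are finite and dual to each other. If $V$ is nice with good reduction and $p\nmid N$, their unramified subgroups are exact annihilators.
\item Over a number field, an adelic family of classes in $H^{2e}_c(V_{k_v},\mu_N^{\otimes e})$ that is orthogonal to $H^2(V,\mu_N)$ comes from a global class, up to corestrictions from $\ol{k_v}$ at the infinite places. This is Poitou-Tate duality (see \cite{Sai89,GS18}).
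\item If $\Gamma$ is a smooth affine curve with smooth compactification $\Gamma^c$ and boundary $D$, then $h_0(\Gamma)=\Pic(\Gamma^c,D)$, and the sequence $0\to h_0(\Gamma)/N\to H^2_c(\Gamma,\mu_N)\to\Br(\Gamma^c)$ is exact.
\end{enumerate}
If $V$ is nice over a local field $F$, we say that a point of $V(F)$ \emph{represents} $\xi\in H^{2e}(V,\mu_N^{\otimes e})$ if its class is $\xi$, up to a corestriction from $\ol F$ when $F$ is archimedean. This is an open condition in smooth projective families. By reciprocity, an adelic point that represents a global class at every place is orthogonal to $\Br(V)[N]$.

\begin{lemma}\label{lem:LW}
Let $V$ be nice over $k$ and let $V^0$ be a dense open subset. For almost all $v$ and every finite extension $F/k_v$, each unramified class of degree $1$ in $H^{2e}(V_F,\mu_N^{\otimes e})$ is represented by an integral point of $V^0(F)$. For $V^0=V$, this holds uniformly for the fibres above the integral points in a family of nice varieties.
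\end{lemma}
\begin{proof}
The unramified classes form the group $\pi_1^{ab}/N$ of the special fibre, and the class of a point is its Frobenius. Hence a point has a given class of degree 1 if and only if it lifts to the corresponding twist of a geometrically connected \'etale cover of bounded degree. Apply the Lang-Weil estimates and Hensel's lemma.
\end{proof}

The next proposition is a variant of the moving arguments in \cite{HW16}, combined with an integrality argument in the style of Rumely and Moret-Bailly \cite{MB89}.

Let $\Gamma$ be a smooth, affine, geometrically integral curve over $k$, and let $\psi:W\to\Gamma$ be a smooth quasi-projective morphism. Suppose that, for each finite extension $F$ of each $k_v$, we are given an open subset $\Omega(F)\subset W(F)$, compatibly with isomorphisms of extensions, and that the following hold.
\begin{enumerate}[label=(\alph*)]
\item There are a finite morphism $\rho:\Gamma_1\to\Gamma$ of degree $\nu$ from a smooth connected curve, and a $\Gamma$-morphism $\sigma:\Gamma_1\to W$, such that $\sigma(\Gamma_1(F))\subset\Omega(F)$ for all $F$.
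\item For almost all $v$ and all $F/k_v$, every integral point of $\Gamma(F)$ lifts to $\Omega(F)$.
\end{enumerate}
An \emph{$\Omega$-cycle} on $W_{k_v}$ is a $\Z$-linear combination of pushforwards of points of the sets $\Omega(F)$.

\begin{prop}\label{prop:move}
Let $\zeta\in Z_0(\Gamma)$. For each place $v$, let $z_v$ be an $\Omega$-cycle with $\psi_*z_v=\zeta$ in $h_0(\Gamma_{k_v})/n\nu$. Let $\Gamma'\to\Gamma$ be a connected finite \'etale cover. Then, for every sufficiently large finite set $S$ of places, there are a closed point $\gamma\in\Gamma$, inert in $\Gamma'$ and with residue field $L$, and points $y_w\in\Omega(L_w)$ above $\gamma$ for all places $w$ of $L$, such that
\begin{enumerate}
\item for $v\in S$, the sum of the pushforwards of the $y_w$ with $w\mid v$ equals $z_v$ in $h_0(W_{k_v})/n$;
\item for $w$ not above $S$, either $\gamma$ is integral at $w$ or $y_w\in\sigma(\Gamma_1(L_w))$.
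\end{enumerate}
\end{prop}

\begin{proof}
Let $D=\Gamma^c\setminus\Gamma$, and fix a reduced effective divisor $A$ on $\Gamma$ of degree larger than $\deg\Omega^1(D)$. We take $S$ so large that it contains the infinite places and that, outside $S$, condition (b) holds, $(\Gamma^c,D)$ has good reduction, and $\zeta$ and $A$ are integral.

Let $v\in S$. After changing its coefficients by multiples of $n\nu$, we may assume that $z_v$ is an effective $\Omega$-cycle. Write $\psi_*z_v=\zeta+n\nu u_v$ in $h_0(\Gamma_{k_v})$. For large $m$, independent of $v\in S$, the class $mA-u_v$ contains an effective divisor $E_v$ by Riemann-Roch. Put
\[ z'_v=z_v+n\sigma_*\rho^*(E_v+A),\qquad \zeta'=\zeta+n\nu(m+1)A. \]
Then $\psi_*z'_v=\zeta'$ in $h_0(\Gamma_{k_v})$. The effective divisors in this class are the zero divisors of the points of the affine space
\[ \VV=\{\phi\in H^0(\Gamma^c,\calO(\zeta')):\phi|_D=1\}. \]

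The cycle $z'_v$ is given by a point of $W(F_v)$, where $F_v$ is an \'etale $k_v$-algebra. The map from the Weil restriction $R_{F_v/k_v}W$ to the Picard scheme of $(\Gamma^c,D)$ is smooth at this point, because no non-zero section of $\Omega^1(D)$ vanishes on $A$. For the same reason, it remains smooth on each locus where two coordinates have the same image in $\Gamma$. We can therefore move the point slightly within its fibre so that $\Spec F_v\to\Gamma_{k_v}$ becomes a closed immersion. By (R1) and the implicit function theorem, there is then a non-empty open set $U_v\subset\VV(k_v)$ such that the zeros of any $\phi\in U_v$ are simple and lift to points of $\Omega$ with sum $z_v$ in $h_0(W_{k_v})/n$.

We next choose a place at which to give up integrality. Take $g\in H^0(\Gamma^c,\calO(\zeta'))$ with reduced zero divisor $D+E$, where $\rho$ is \'etale above $E$. Choose a finite place $v_0\notin S$, completely split in a suitable number field, with the following properties. The points of $\Gamma_1^c$ above $D+E$ are $k_{v_0}$-rational. Moreover, at each point above $D$, of ramification index $j$, the function $-g$ is the $j$-th power of an analytic local parameter.

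Let $\phi$ range over a compact subset of $\VV(k_{v_0})$, and let $\lambda\in k_{v_0}^\times$ be a $\nu!$-th power of large absolute value. The zeros of $\phi+\lambda g$ are $k_{v_0}$-rational and close to $D+E$. Those close to $E$ lift to $\Gamma_1(k_{v_0})$. So do those close to $D$, since there $-g=\phi/\lambda$ is a small $\nu!$-th power.

The universal divisor in $\VV\times\Gamma$ is an affine bundle over $\Gamma$, so its pullback to $\Gamma'$ is irreducible. Hence, outside a thin subset of $\VV(k)$, the zero divisor is a closed point inert in $\Gamma'$. By \cite[Theorem 3.6.2]{Ser92}, this thin set misses a residue class $U_{v_1}\subset\VV(\calO_{v_1})$ for some $v_1\notin S\cup\{v_0\}$. Put $U_v=\VV(\calO_v)$ at the remaining places $v\ne v_0$.

By strong approximation and the compactness of $\A_k/k$, there is a compact set $U_{v_0}\subset\VV(k_{v_0})$ such that every adelic translate of $\prod_vU_v$ contains a rational point. We translate by $\lambda g$ at $v_0$ only, and we take for $\gamma$ the zero divisor of the resulting rational point.
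\end{proof}

\section{A fibration theorem at finite level}\label{sec:fib}

The following theorem imposes no condition on the geometry of the fibres.

\begin{thm}\label{thm:fib}
Let $C$ be a nice curve over $k$ whose Jacobian has finite Tate-Shafarevich group. Let $\pi:X\to C$ be a dominant morphism from a nice variety, with geometrically integral generic fibre. Let $C'\to C^0$ be a connected finite \'etale cover of a dense open subset over which $\pi$ is smooth, and let $N\geq2$. Suppose that $z\in Z_0^d(X_{\A_k})$ is orthogonal to all $\alpha\in\Br(X)$ with $N^2\alpha\in\pi^*\Br(k(C))$. Then $z$ is approximated by the points of the sets $X_c(\A_L)^{\Br[N]}$, where $L/k$ is finite and $c\in C^0(L)$ is inert in $C'$.
\end{thm}

\subsection{Set-up.}
Fix $n$ and $S$. Let $e$ be the dimension of the geometric generic fibre $X_{\ol\eta}$. For a scheme $T$ over $C^0$, put
\[ \calH(T)=H^{2e}(X_T,\mu_{N^2}^{\otimes e}),\qquad \ol\calH(T)=H^{2e}(X_T,\mu_N^{\otimes e}). \]
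We also put
\[ M=H^{2e-1}(X_{\ol\eta},\mu_{N^2}^{\otimes(e-1)}),\qquad \ol M=M/N,\qquad P=\ol M\otimes\mu_N=\pi_1^{ab}(X_{\ol\eta})/N. \]
The cohomology of $X_{\ol\eta}$ with finite coefficients is finite, and it is the direct limit of the cohomology over the finite extensions of $k(C)$. Hence, after shrinking $C^0$ to an affine curve, we can find a connected finite \'etale Galois cover $\tilde C\to C^0$ dominating $C'$, with group $\Pi$ and field of constants $k'$, such that the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item The sheaves $R^i\pi_*\Z/N$ and $R^i\pi_*\Z/N^2$ are constant on $\tilde C$. The maps from the cohomology of $X_{\tilde C}$ to $M$ and to $H^2(X_{\ol\eta},\mu_{N^2})$ have additive $\Pi$-equivariant sections. We use them to view elements of these groups as classes on $X_{\tilde C}$.
\item There is a section $s:\tilde C\to X_{\tilde C}$ whose class $\one\in\calH(\tilde C)$ is $\Pi$-invariant.
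\item We have $\mu_{2N^2}\subset k'$, there is a point $o\in\tilde C(k')$, and $H^1(\tilde C,\Z/N)\to H^1(\tilde C\times_{k'}\ol k,\Z/N)$ is surjective.
\end{enumerate}
Property (S3) is arranged last, by extending the constants.

We enlarge $S$ so that it contains the infinite places and those dividing $nN|\Pi|$, and so that $\calO_{k',S}$ is principal. We may further assume that all of the above data and properties extend to models $\tilde\calC\to\calC^0$ over $\calO_{k,S}$, that $\tilde\calC$ is the complement of an \'etale divisor in a smooth projective curve over $\calO_{k',S}$, and that Lemma \ref{lem:LW} holds modulo $N^2$ for the fibres of $\pi$ at all places outside $S$.

Let $\calC^\natural$ be the maximal connected abelian \'etale cover of $\tilde\calC$ of exponent dividing $N^2$. It is finite and Galois over $\calC^0$. Let $c\in C^0$ be a closed point that is inert in $\calC^\natural$, let $L$ be its residue field, and let $\Spec L^\natural$ be its fibre. For $m\in M$ and $\alpha\in H^2(X_c,\mu_{N^2})$, we define
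\[ \chi_m(\alpha)=\pi_*(m\cup\alpha)\in H^1(L^\natural,\Z/N^2). \]

\subsection{A global class with auxiliary ramification.}

\begin{lemma}\label{lem:c}
There are a closed point $c\in C^0$, inert in $\calC^\natural$, and a point $y\in X_c(\A_L)$ with the following properties. The point $y$ has the same image as $z$ in $\CH_0(X_{k_v})/n$ for $v\in S$, and it is orthogonal to every $\alpha$ such that $\chi_m(\alpha)=0$ for all $m$.
\end{lemma}

\begin{proof}
Put $Q(T)=H^2(T,\tau_{\geq1}R\pi_*\mu_{N^2})$. This group maps to the third term of the exact sequence
\[ \Br(T)\to\Br(X_T)\to H^2(T,\tau_{\geq1}R\pi_*\G_m)\to H^3(T,\G_m). \]
The group $Q(\calC^0)$ is finite, and $H^3(k(C),\G_m)=0$ by \cite[Lemma 2.6]{CTP00}. So there is a dense open $\Gamma\subset C^0$ over which the image of each element of $Q(\calC^0)$ lifts to $\Br(X_\Gamma)$. One lift for each element generates a finite group $\calB$, and $N^2\calB\subset\pi^*\Br(\Gamma)$.

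Let $c\in\Gamma$ be inert, and suppose that $\chi_m(\alpha)=0$ for all $m$. We claim that the image of $\alpha$ in $\Br(X_c)$ comes from $\calB+\Br(L)$. Since $c$ is inert, the geometric class of $\alpha$ is $\Pi$-invariant. Let $\alpha_0$ be its invariant lift over $\tilde\calC$, given by (S1). The characters $\pi_*(m\cup\alpha_0)\in H^1(\tilde\calC,\Z/N^2)$ vanish on $\calC^\natural$. Thus the component of $\alpha-\alpha_0$ in $H^1(L^\natural,R^1\pi_*\mu_{N^2})$ is a homomorphism annihilated by $M$, and it vanishes by Poincar\'e duality. Therefore $\alpha=\alpha_0$ in $Q(L^\natural)$.

Write $\Pi^\natural=\Gal(\calC^\natural/\calC^0)$ and $R^1=H^1(X_{\ol\eta},\mu_{N^2})$. We have an exact sequence
\[ 0\to H^1(\Pi^\natural,R^1)\to Q(\calC^0)\to Q(\calC^\natural)^{\Pi^\natural}\to H^2(\Pi^\natural,R^1). \]
It maps to the analogous sequence for $L^\natural/L$, which has the same outer terms. A diagram chase shows that the image of $\alpha$ in $Q(L)$ comes from $Q(\calC^0)$. This proves the claim.

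It remains to find $c$ and $y$ with $y$ orthogonal to $\calB$. Choose a finite cover $\Gamma_1\to\Gamma$, of degree $\nu$, and a $\Gamma$-morphism $\sigma:\Gamma_1\to X_\Gamma$ with $\sigma^*\calB=0$. By the assumption on $C$, the kernel of $\Br(C)\to\prod_v\Br(C_{k_v})$ has finite exponent $\varepsilon$. Put
\[ n_1=n|\calB|,\qquad N_1=2\varepsilon n_1\nu,\qquad \calB_1=\calB+\pi^*(\Br(\Gamma)[N_1]). \]
Move $z_v$ into $X_\Gamma$ for $v\in S$.

We now apply the argument of Harari's formal lemma to the infinite group $\calB_1$. Consider the image in $\operatorname{Hom}(\calB_1,\Q/\Z)$ of the families $(t_v)_{v\notin S}$ of local 0-cycles on $X_\Gamma$, of arbitrary degrees, that are integral almost everywhere. This image is open, and hence closed. Indeed, for a large finite set $S_1$, the integral families supported outside $S_1$ have compact image. By purity and Chebotarev's theorem, their annihilator lies in the $N_1$-torsion of the Brauer group of a model over $\calO_{k,S_1}$, which is finite.

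If a class in $\calB_1$ annihilates all the families $(t_v)$, then it lies in $\Br(X)$ by \cite[Th\'eor\`eme 2.1.1]{Har94}. It is therefore orthogonal to $z$, and hence to $(z_v)_{v\in S}$. By Pontryagin duality, we can change the $z_v$ with $v\notin S$ so that $z$ becomes an adelic family on $X_\Gamma$ orthogonal to $\calB_1$.

By (R3), $\pi_*z$ comes from a class in $H^2_c(\Gamma,\mu_{N_1})$. Its image in $\Br(C)$ is locally trivial, so by (R4) its reduction modulo $N_1/\varepsilon$ is the class of some $\zeta\in Z_0(\Gamma)$. At an infinite place, the discrepancy in (R3) is a corestriction of degree $0$, so it vanishes modulo $N_1/2$. Thus $\pi_*z_v=\zeta$ in $h_0(\Gamma_{k_v})/n_1\nu$ for all $v$.

Apply Proposition \ref{prop:move} to $W=X_\Gamma$ and $\Omega(F)=W(F)$, with $n_1$ in place of $n$. Use a set of places that contains $S$ and outside of which $z$ and $\calB$ are integral. The resulting point $y$ has the same local pairings with $\calB$ as $z$.
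\end{proof}

Fix such $c$ and $y$, and a finite set $S'\supset S$ outside of which $c$ is integral. Let $k^\natural$ be the maximal abelian extension of $k'$ of exponent dividing $N^2$ that is unramified outside $S$. Let $\calQ$ be the set of primes of $k'$ above those primes $q\notin S'$ of $k$ that split completely in $k^\natural$.

A closed point of $\tilde\calC$ above $q\notin S'$ is \emph{special} if it is the image of an $\F_q$-point of $\calC^\natural$. Special points lie above $\calQ$, and the reduction of $o$ at any $\qq\in\calQ$ is special.

\begin{defn}
A \emph{type} is a pair $(x,a)$, where $x$ is a special point above some $\qq\in\calQ$ and $a\in(k'_\qq)^\times\otimes\ol M$. It is \emph{unramified} if $a$ has valuation $0$ in $\ol M$.

Let $K/k$ be finite, let $t\in C^0(K)$ and let $\xi\in\ol\calH(t)$. A place $w\mid q$ of $K$ \emph{has type} $(x,a)$ if $K_w=k_q$ and $t$ lifts to a point of $\tilde\calC(\calO_q)$, reducing to $x$, at which $\xi_w=\one+a$. Here $b\otimes m$ stands for the cup product $(b)\cup m$.
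\end{defn}

The group $\Pi$ acts on types. By (S1) and (S2), a place that has a type also has all its conjugates.

Fix a generator $\vartheta$ of $\mu_N$. For $\qq\in\calQ$, fix a unit $u_\qq$ such that the Hilbert symbol $(\varpi,u_\qq)_\qq$ equals $\vartheta$ for every uniformiser $\varpi$. For $a=\sum_ib_i\otimes m_i$, put
\[ \iota(a)=\sum_{i<j}(m_i\wedge m_j)\otimes(b_i,b_j)_\qq\ \in\ \Lambda^2\ol M\otimes\mu_N. \]
This is well defined, since the symbol is alternating by (S3), and it is $\Pi$-equivariant. Each $a$ can be written as $\varpi\otimes m+u_\qq\otimes m'$, and then $\iota(a)=(m\wedge m')\otimes\vartheta$.

\begin{lemma}\label{lem:xi}
There are a class $\xi\in\calH(c)$ of degree $1$ and places $w_1,\dots,w_r$ of $L$, not above $S'$, with the following properties. The class $\xi$ is represented by $y_w$ at each place above $S'$. Modulo $N$, it has a type $(x_j,a_j)$ at $w_j$. It is unramified at all other places. Moreover,
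\[ \sum_j\iota(a_j)=0\quad\text{in }(\Lambda^2\ol M\otimes\mu_N)_\Pi. \]
\end{lemma}

\begin{proof}
Let $\Sigma\subset H^2(X_c,\mu_{N^2})$ be the finite group of classes unramified outside $S'$, and let $\Sigma_0\subset\Sigma$ be the common kernel of the $\chi_m$. Consider a place $w^\natural$ of $L^\natural$ with completion $k_q$, where $q\notin S'$, and a uniformiser $\varpi$ of $k_q$. The local pairing of $(\varpi)\cup m$ with $\alpha\in\Sigma$ is, up to sign, the value of $\chi_m(\alpha)$ on the Frobenius of $w^\natural$.

By Chebotarev's theorem, there are finitely many such places $w_j^\natural$, above distinct primes of $k$, for which these functionals generate the annihilator of $\Sigma_0$. Let $w_j$ be the place of $L$ below $w_j^\natural$. Since $y$ is orthogonal to $\Sigma_0$, we can add terms $(\varpi_j)\cup m_j$ at the $w_j$ to the class of $y$ so as to make it orthogonal to $\Sigma$. By (R2) and compactness, we can then add unramified classes outside $S'$ so as to make it orthogonal to all of $H^2(X_c,\mu_{N^2})$. Now (R3) gives $\xi$. An unramified class of degree 1 at $w_j$ has the form $\one+(u)\cup m'$ with $u$ a unit, so $\xi$ has a type there.

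To prove the last assertion, we construct a global class in $H^2(L,\Lambda^2P)$. Write $\langle\xi,-\rangle=\pi_*(\xi\cup-)$. Since $\xi$ has degree 1, this is a retraction of the pullback from the cohomology of $L$ to that of $X_c$. Hence there is $\omega\in H^1(X_c,P)$ which geometrically is the canonical class and which satisfies $\langle\xi,\omega\rangle=0$.

Let $I\subset\Z[P]$ be the augmentation ideal. Recall that $I/I^2=P$ and $I^2/I^3=\Sym^2P$ (see \cite{Pas79}). The complex
\[ \calE=[P\otimes P\to I/I^3],\qquad p\otimes p'\mapsto([p]-1)([p']-1), \]
placed in degrees $0$ and $1$, is killed by $N^2$ and has $H^0=\Lambda^2P$ and $H^1=P$. An invariant element $p\in P$ lifts to the invariant element $[p]-1$. So, for every field $F\supset L$, the sequence
\[ 0\to H^2(F,\Lambda^2P)\to H^2(F,\calE)\to H^1(F,P) \]
is exact.

If $b$ is a 1-cocycle with values in $P$, then the coboundary of $[b]-1$ is the image of $-b\cup b$. Thus $(b\cup b,\pm([b]-1))$ is a 2-cocycle with values in $\calE$. Apply this to the tautological cocycle on $P\rtimes\Gal(\ol L/L)$ and pull back along $\omega$. We obtain a class $\tilde\omega\in H^2(X_c,\calE)$ lifting $\pm\omega$. Since inner automorphisms act trivially on cohomology, $\tilde\omega$ vanishes at every point at which $\omega$ vanishes. We put
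\[ \kappa=\langle\xi,\tilde\omega\rangle\in H^2(L,\Lambda^2P). \]

At a place $w$ other than the $w_j$, the class $\xi$ is represented by a point $x$, either by construction or by Lemma \ref{lem:LW}. Then $\omega(x)=0$, so $\kappa_w=\tilde\omega(x)=0$.

At $w=w_j$, the module $P$ is constant. Let $\omega_0$ be the canonical class over $\tilde\calC$, normalised by $s^*\omega_0=0$. Then $a:=\langle\xi_w,\omega_0\rangle$ is $\pm a_j$, and $\omega=\omega_0-a$ over $L_w$. Any homomorphism $\Lambda^2P\to\Z/N$ extends to some $\beta:P\otimes P\to\Z/N$, and
\[ \beta(\kappa_w)=\langle\xi_w,\beta(\omega\cup\omega)\rangle=\langle\xi_w,\beta(\omega_0\cup\omega_0)\rangle-\beta(a\cup a). \]
The first term on the right is zero. Indeed, $s^*\omega_0=0$, and the characters $\pi_*(m\cup\beta(\omega_0\cup\omega_0))$ of $\pi_1(\tilde\calC)$ vanish at special points. It follows that the invariant of $\kappa_w$ in $\Lambda^2P(-1)=\Lambda^2\ol M\otimes\mu_N$ is $\iota(a_j)$, up to a sign independent of $j$. By global reciprocity, the sum of the local invariants of $\kappa$ vanishes in the coinvariants.
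\end{proof}

\subsection{Cancelling the ramification.}
The use of auxiliary primes with prescribed power residue symbols in this subsection is modelled on the method of Scholz, Reichardt and Shafarevich.

An \emph{auxiliary triple} $(K,t,\ba)$ consists of a finite extension $K/k'$, a point $t\in\tilde\calC(\calO_{K,S})$, and an element $\ba\in K^\times\otimes\ol M$, subject to two conditions. First, $\ba$ is trivial at all places above $S$. Second, each place at which $\ba$ has non-zero valuation has a type for the class $\one+\ba$. The \emph{boundary} of the triple is the formal sum of the types of these places.

Let $\calT$ be the free abelian group on the $\Pi$-orbits of types, modulo the unramified types and the boundaries of auxiliary triples. We write $[x,a]$ for the class of a type in $\calT$.

\begin{lemma}\label{lem:T}
There is a homomorphism $(\Lambda^2\ol M\otimes\mu_N)_\Pi\to\calT$ sending $\iota(a)$ to $[x,a]$ for every type $(x,a)$.
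\end{lemma}

\begin{proof}
Let $\ba\in (k')^\times\otimes\ol M$ be trivial above $S$, and of valuation zero at the other primes except for distinct primes $\qq_1,\dots,\qq_l\in\calQ$. Let $x_i$ be any special point above $\qq_i$. We first show that
\begin{equation}\label{eq:rel}
\sum_i[x_i,\ba_{\qq_i}]=0.
\end{equation}
By (S3), every $\Z/N$-valued character of the fundamental group of the fibre of $\tilde\calC$ at $\qq_i$ takes the same value at $x_i$ and at $o$. By class field theory, $x_i-o$ is divisible by $N$ in the group $h_0$ of this fibre. For large $j$, Dirichlet's theorem for function fields therefore gives a closed point $E_i$ of degree $j$ with $x_i+NE_i=(1+Nj)o$ in $h_0$.

So $x_i+NE_i$ is the zero divisor of a section of $\calO((1+Nj)o)$ that equals 1 on the boundary. Lift this section modulo $\qq_i^2$, keeping the boundary condition, so that it does not lie in the square of the maximal ideal of $E_i$. This can be achieved by adding, if necessary, a uniformiser times a section that vanishes on the boundary but not at $E_i$. By the Chinese remainder theorem, these lifts come from one section over $\calO_{k',S}$ that equals 1 on the boundary.

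The zero scheme of this section is finite over $\calO_{k',S}$ and contained in $\tilde\calC$. Above $\qq_i$ it has exactly two places. One has degree 1 and reduces to $x_i$. The other has ramification index $N$, so $\ba$ has valuation zero there. Its components, equipped with $\ba$, are thus auxiliary triples, and this proves \eqref{eq:rel}.

By class field theory, each $\qq\in\calQ$ has a generator $\varpi_\qq$ in $\calO_{k',S}$ that is an $N$-th power at all places above $S$. For $\pp\neq\qq$ in $\calQ$, Hilbert reciprocity gives
\[ \lambda(\pp,\qq):=(\varpi_\qq,\varpi_\pp)_\qq=(\varpi_\pp,\varpi_\qq)_\pp. \]
The extension $k'(\varpi_\qq^{1/N})$ is totally ramified at $\qq$ and unramified at the other primes outside $S$. So, by Chebotarev's theorem, we can choose $\pp\in\calQ$ with prescribed values $\lambda(\pp,\qq)$ for any finite set of primes $\qq$.

Let $[m,m']_\qq$ denote the class of the type $(o\bmod\qq,\ \varpi_\qq\otimes m+u_\qq\otimes m')$. If $\lambda(\pp,\qq)=\vartheta$, then \eqref{eq:rel} for $\ba=\varpi_\qq\otimes m+\varpi_\pp\otimes m'$ reads
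\[ [x,\varpi_\qq\otimes m+u_\qq\otimes m']=-[m',m]_\pp. \]
The same $\pp$ can be used for any two primes $\qq$. Hence the left-hand side depends only on $m$ and $m'$. We denote it by $[m,m']$, and we have $[m,m']=-[m',m]$.

Next, choose $\pp_1,\pp_2$ with $\lambda(\pp_1,\qq)=\lambda(\pp_2,\qq)=\vartheta$ and $\lambda(\pp_1,\pp_2)=1$. For $\ba=\varpi_\qq\otimes m+\varpi_{\pp_1}\otimes m_1+\varpi_{\pp_2}\otimes m_2$, relation \eqref{eq:rel} gives
\[ [m,m_1+m_2]+[m_1,m]+[m_2,m]=0. \]
So the bracket is bilinear.

Finally, choose $b\in\calO_{k',S}$ congruent to $u_\qq^{-1}$ modulo $\qq$ and close to $1+\varpi_\qq$ at the finite places above $S$. Consider the \'etale algebra $k'[T]/(T^2-bT+\varpi_\qq)$. The element $T$ is a unit outside $S$ and $\qq$. It is an $N$-th power at all places above $S$, because $k'$ is totally imaginary and, at the finite places, the roots are close to $1$ and $\varpi_\qq$. The prime $\qq$ splits, with roots $u_\qq^{-1}$ and $\varpi_\qq u_\qq$ up to $N$-th powers. The factors of this algebra, equipped with $o$ and $T\otimes m$, are therefore auxiliary triples, and their boundaries give $[m,m]=0$.

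Hence $(m\wedge m')\otimes\vartheta\mapsto[m,m']$ defines a homomorphism that sends $\iota(a)$ to $[x,a]$. It factors through the coinvariants, because the elements $\iota(a)$ generate its source and conjugate types are equal in $\calT$.
\end{proof}

Put $(K_0,t_0,\xi_0)=(L,c,\xi\bmod N)$ and $\epsilon_0=1$. Call a place \emph{bad} if it is not above $S'$ and the class under consideration is ramified there. If $\xi_0$ has no bad place, then it is represented by a point at every place, and by $y_w$ above $S$, so Theorem \ref{thm:fib} is proved. We assume from now on that it has one.

By Lemmas \ref{lem:xi} and \ref{lem:T}, we have $\sum_j[x_j,a_j]=0$ in $\calT$. So there are finitely many auxiliary triples $(K_i,t_i,\ba_i)$, $i\geq1$, with classes $\xi_i=\one+\ba_i$ and signs $\epsilon_i=\pm1$, with the following property. The bad places of all the $K_i$, $i\geq0$, can be grouped in \emph{pairs} that have the same type and opposite signs. We discard the indices that are not linked to $0$ by a chain of pairs.

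\begin{lemma}\label{lem:glue}
There are a smooth connected affine curve $\Gamma$ over $k$, a morphism $\Gamma\to C^0$, closed points $\gamma_i\in\Gamma$ with residue field $K_i$ above $t_i$, and a class $\xi_\Gamma\in\ol\calH(\Gamma)$ restricting to $\xi_i$ at $\gamma_i$, with the following property. For each pair $(w,w')$ above a prime $q$, the two corresponding points of $\Gamma(k_q)$ lie on one component of $\Gamma_{k_q}$, and their difference in $h_0(\Gamma_{k_q})$ is divisible by every integer prime to $q$.
\end{lemma}

\begin{proof}
Let $R$ be the semilocal ring of $k$ at the primes below the pairs. Let $Z$ be obtained from the normalisation of $\Spec R$ in $\prod K_i$ by identifying the two closed points in each pair. Thus $Z$ is connected and finite over $R$, with one node for each pair. The $t_i$ define a morphism $Z\to\calC^0$, which we lift to a closed immersion $Z\to\calP:=\calC^0_R\times\A^l$.

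Let $\calP^h$ be the henselisation of $\calP$ along $Z$. We claim that $(\xi_i)_i$ extends to the generic fibre $\calP^h_k$. Let $j$ be the inclusion of this generic fibre, and let $\mathcal F=Rj_*R\pi_*\mu_N^{\otimes e}$. By Gabber's theorem \cite{Gab94},
\[ \ol\calH(\calP^h_k)=H^{2e}(\calP^h,\mathcal F)=H^{2e}(Z,\mathcal F|_Z). \]
By the localisation sequence on $Z$ and excision, it suffices to check the following for each closed point $x\in Z$: the classes $\xi_{i,w}$ at the places $w$ above $x$ come from a single class over $\calO^h_{\calP,x}\otimes_Rk$. If $x$ is not a node, this holds because the class is unramified. If $x$ is a node, the special point in the common type determines a lift $\Spec\calO^h_{\calP,x}\to\tilde\calC$. The class $\one+a$ of that type then restricts to the given classes on both branches. This proves the claim.

Thus $(\xi_i)_i$ extends to the generic fibre of an affine \'etale neighbourhood $\mathcal U$ of $Z$ in $\calP$. At a node, the fibre of $Z$ over $R$ is $\Spec\F_q[T]/T^2$. We can therefore choose $l$ functions on $\mathcal U$ that vanish on $Z$ and whose relative differentials are independent at every node. Their zero locus is smooth of relative dimension 1 at the nodes, and hence at the generic points of $Z$. Since $Z$ is connected, all these points lie on one component of the smooth locus. Let $\Gamma$ be its generic fibre.

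The two points in a pair have the same reduction on a smooth model of $\Gamma$ over $\calO_q$. So they lie on one component of $\Gamma_{k_q}$ and, by purity, each Brauer class of order prime to $q$ takes the same value on them. We conclude by (R2) and (R4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fib}]
We apply Proposition \ref{prop:move} to $W=X_\Gamma$, over the field of constants of $\Gamma$. Let $\Omega(F)$ be the set of points of $W(F)$ that represent $\xi_\Gamma$ in their fibre. Condition (b) holds by Lemma \ref{lem:LW}.

For (a), we start with a component of $\Gamma\times_{C^0}\tilde C$. There, $\xi_\Gamma-\one$ has degree 0. Its next two components in the Leray filtration are given by classes in $H^1$ and $H^2$ of the curve, with constant coefficients killed by $N$. We kill them in turn by finite covers whose degrees divide a power of $N$. For $H^1$, use the torsor itself. For $H^2$, first split the Brauer classes, and then extract roots along divisors representing the remaining classes. The resulting curve $\Gamma_1$ has no real points, and the other local fields have cohomological dimension at most 2. Hence $s$ represents $\xi_\Gamma$ at every local point of $\Gamma_1$. So (a) holds with $\nu$ dividing a power of $N|\Pi|$.

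Put $\zeta=\sum_i\epsilon_i\gamma_i$. At every place of $K_i$ that is not bad, choose a point representing $\xi_i$. Above $S$, take $y_w$ if $i=0$ and $s(t_i)$ if $i\geq1$. Summing these points with the signs $\epsilon_i$ gives $\Omega$-cycles $z_v$. The difference $\zeta-\psi_*z_v$ is a sum of differences of pairs, so it is divisible by $n\nu$ by Lemma \ref{lem:glue}. Moreover, $\Gamma'=\Gamma\times_{C^0}C'$ is connected, because its fibre above $\gamma_0$ is connected.

Proposition \ref{prop:move} now gives a closed point $\gamma$, inert in $\Gamma'$, and an adelic point $y'$ of $X_\gamma$ that represents the global class $\xi_\Gamma(\gamma)$ at every place. Hence $y'$ is orthogonal to $\Br(X_\gamma)[N]$. For $v\in S$, its image in $\CH_0(X_{k_v})/n$ is that of $y+\sum_{i\geq1}\epsilon_is(t_i)$, and the last sum is a global 0-cycle on $X$.
\end{proof}

\begin{remark}\label{rem:P1}
Let $C=\PP^1$. Suppose that $\nu_0\beta\in\Br(k)$ for every $\beta\in\Br(k(\PP^1))$ with $\pi^*\beta\in\Br(X)$. By corestriction, this holds if $\pi$ has a multisection of degree $\nu_0$. Since $2\Br(k)$ is divisible, Theorem \ref{thm:fib} then applies to any $z$ orthogonal to $\Br(X)[2\nu_0N^2]$. Taking for $C'$ a constant extension, we can require $L$ to be linearly disjoint from a given finite extension of $k$.
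\end{remark}

\begin{cor}\label{cor:fib}
Let $C$ be as in Theorem \ref{thm:fib}. Let $X\to B=C\times(\PP^1)^r$ be a dominant morphism from a nice variety, with geometrically integral generic fibre. Let $B'\to B^0$ be a connected finite \'etale cover of a dense open subset over which $X$ is smooth. For every $N$, each $z\in Z_0^d(X_{\A_k})^{\Br}$ is approximated by the points of the sets $X_b(\A_L)^{\Br[N]}$, where $b\in B^0(L)$ is inert in $B'$.
\end{cor}

\begin{proof}
We argue by induction on $r$, the case $r=0$ being Theorem \ref{thm:fib}. Let $B_1=C\times(\PP^1)^{r-1}$, and let $B_1'$ be its normalisation in $k(B')$. For $b_1$ in a dense open subset of $B_1$, the variety $X_{b_1}$ is nice, and $X_{b_1}\to\PP^1$ has geometrically integral generic fibre and a multisection of a fixed degree $\nu_0$. After shrinking this subset, $B'_{b_1}$ is non-empty and connected whenever $b_1$ is inert in $B_1'$. Apply the inductive hypothesis with $2\nu_0N^2$ in place of $N$, and then Remark \ref{rem:P1}.
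\end{proof}

\section{Descent at finite level}\label{sec:desc}

We reduce to cyclic covers by means of Sylow subgroups, following \cite{HW20} and \cite{Lin}.

\begin{prop}\label{prop:desc}
For every finite group $\Phi$ and every $N\geq2$, there is an integer $N'$ with the following property. Let $X$ be a nice variety over any number field $k$, let $U\subset X$ be a dense open subset, let $\rho:\pi_1(U)\to\Phi$ be a continuous homomorphism, and let $k_1/k$ be a finite Galois extension. Then each $z\in Z_0^d(X_{\A_k})^{\Br[N']}$ is approximated by the points of sets $W(\A_L)^{\Br[N]}$, where
\begin{enumerate}
\item $[L\cap k_1:k]\leq|\Phi|^2$;
\item $W$ is a nice $L$-variety mapping to $X_L$, and $\ol W$ is birational over $\ol X$ to the cover of $\ol U$ defined by the kernel of $\rho$ on $\pi_1(\ol U)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N'$ be obtained from $N$ by applying the map $m\mapsto2|\Phi|m^2$ a total of $2|\Phi|+1$ times. We may assume that $n$ is a power of a prime $\ell$.

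Pass to the cover of $U$ defined by a Sylow $\ell$-subgroup of the image of $\rho$, and adjoin $\mu_\ell$ if $\ell$ divides $|\Phi|$. This gives a connected cover $U'\to U$ whose degree is prime to $\ell$ and at most $|\Phi|^2$. Move $z$ into $U$ and pull it back to $U'$. Since corestriction preserves unramified classes, the pullback is orthogonal to $\Br_{nr}(U')[N']$. Its pushforward is a multiple of $z$ by an integer prime to $\ell$. Working over the field of constants of $U'$, we may thus assume that $\rho$ has image an $\ell$-group, and that $\mu_\ell\subset k$ if this group is non-trivial. All further extensions will be chosen linearly disjoint from the compositum of the current base field with $k_1$. This gives (1).

By Remark \ref{rem:P1} for $X\times\PP^1\to\PP^1$, we may replace $z$ by an adelic point over a finite extension. If $\ol\Phi=\rho(\pi_1(\ol U))$ is trivial, we are done. Otherwise, $\ol\Phi$ has a subgroup of index $\ell$ that is normal in the image of $\rho$. It defines a non-zero Galois invariant class in $H^1(\ol U,\mu_\ell)$. Since $U$ has points everywhere locally, $\Br(k)\to\Br(U)$ is injective. So this class descends to a $\mu_\ell$-torsor over $U$, given generically by $T^\ell=\varphi$ with $\varphi\in k(X)^\times$.

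Let $\pi:X'\to\PP^1$ be a resolution of the rational map $T^\ell/\varphi$ on $X\times\PP^1$. Its general fibres are birational to twists of this torsor. The generic fibre of $X'\to X$ is a line mapping to $\PP^1_{k(X)}$ with degree $\ell$. Hence, if $\pi^*\beta$ is unramified, then $\ell\beta$ is unramified on $\PP^1_{k(X)}$, and so on $\PP^1_k$. Thus Remark \ref{rem:P1} applies with $\nu_0=\ell$. It allows us to replace $X$ by general fibres of $\pi$, for which $|\ol\Phi|$ is divided by $\ell$. We repeat these two steps until $\ol\Phi$ is trivial.
\end{proof}

The next lemma is a form of the reduction of structure group due to Chernousov, Gille and Reichstein \cite{CGR06}.

\begin{lemma}\label{lem:H}
Let $Y\to X$ be a torsor under a linear algebraic group $G$ over $k$. There is a finite $k$-subgroup $H\subset G$, meeting every geometric component of $G$, such that $Y/H\to X$ has a rational section.
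\end{lemma}

\begin{proof}
The generic fibre of $Y$ reduces to a Levi subgroup of $G$. Since a twisted form of this subgroup has a maximal torus over $k(X)$, it reduces further to a torsor $E$ under the normaliser $G_1$ of a maximal $k$-torus $T$. By \cite{Bri15}, we have $G_1=TH_0$ for some finite $k$-subgroup $H_0$. Then $E/H_0$ is a torsor under a twisted form of $T/(T\cap H_0)$, so its class has finite order. Hence $H=H_0T[m]$ has the required property when $m$ is sufficiently divisible.
\end{proof}

\begin{thm}\label{thm:desc}
Let $X$ be nice, and let $X\to B$ be either the structure morphism or a morphism as in Corollary \ref{cor:fib}. Let $B^0\subset B$ be a dense open subset, and let $Y\to X$ and $H$ be as in Lemma \ref{lem:H}. There are positive integers $c_0$ and $\delta$ with the following property. For every $N\geq2$ and every finite Galois extension $k_1/k$, each $z\in Z_0^d(X_{\A_k})^{\Br}$ is approximated by points of $W^0(\A_L)$ orthogonal to $\Br(W)[N]$, where
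\begin{enumerate}
\item $[L\cap k_1:k]\leq c_0$;
\item $W^0$ is a geometrically integral open subset of a fibre $Y^\tau_b$, with $\tau\in H^1(L,H)$ and $b\in B^0(L)$;
\item $W$ is a nice compactification of $W^0$ that has a 0-cycle of degree $\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X'$ be a nice compactification of $Y/H$ mapping to $X$. The generic fibre of $X'\to B$ is geometrically integral, and $z$ lifts to $X'$ by Lemma \ref{lem:H}. After shrinking $B^0$, the fibres $X'_b$ are nice, meet $Y/H$, and have a 0-cycle of a fixed degree $\delta_0>0$. Let $\Phi$ be the monodromy group of the finite \'etale cover $Y\to Y/H$. Put $c_0=|\Phi|^2$ and $\delta=\delta_0|H|$.

If $B$ is not a point, apply Corollary \ref{cor:fib} to $X'$, with $B'=B^0_{k_1}$ and with the integer $N'$ of Proposition \ref{prop:desc}. Then apply that proposition to the fibres $X'_b$. On a dense open subset $W^0$ of each resulting variety $W$, the $H$-torsor $Y$ becomes geometrically trivial. It is therefore constant, with class $\tau\in H^1(L,H)$. After shrinking $W^0$, this gives an open immersion $W^0\to Y^\tau_b$.

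Finally, by Lemma \ref{lem:LW} and (R1), a point of $W(\A_L)$ can be moved into $W^0(\A_L)$ without changing its local cohomology classes modulo $N$, or its classes in $\CH_0/n$ above $S$.
\end{proof}

\section{From finite level to the whole Brauer group}\label{sec:limit}

In this section, $g:W\to V$ is a morphism of nice varieties over a number field $L$ such that the Albanese map of $V$ is constant on $g(W)$. Let $t$ be the order of the torsion subgroup of $\pi_1^{ab}(\ol V)$. Then
\begin{equation}\label{eq:t}
t\text{ kills the map }g^*:H^1(\ol V,\Q/\Z)\to H^1(\ol W,\Q/\Z).
\end{equation}
For a prime $\ell$, the quotient of $H^2(\ol V,\Q_\ell/\Z_\ell(1))^{\Gal(\ol L/L)}$ by its maximal divisible subgroup is finite. Let $a_\ell(V)$ be its exponent. It depends only on the image of the Galois group.

We recall that a compact subgroup of a finite product of $\ell$-adic Lie groups has an open Frattini subgroup, and finitely many open subgroups of each index (see \cite[\S10.6]{Ser89}). In particular, $a_\ell(V)$ is unchanged over finite extensions linearly disjoint from a suitable fixed one.

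We say that a Brauer class is \emph{negligible} over a local field if it is orthogonal to all 0-cycles of degree 0 over that field.

\begin{lemma}\label{lem:div}
There is a divisible subgroup $\mathcal D\subset\Br(W)\{\ell\}$, whose elements are negligible at all places and orthogonal to all adelic points, such that
\[ g^*\Br(V)\{\ell\}\subset\mathcal D+\Br(W)[2ta_\ell(V)]. \]
\end{lemma}

\begin{proof}
We use continuous \'etale cohomology. Let $\mathcal D$ be generated by the images of $2\Br(L)\{\ell\}$ and $H^2(V,\Q_\ell(1))$. The latter group surjects onto the invariants of $H^2(\ol V,\Q_\ell(1))$, because the Hochschild-Serre spectral sequence degenerates \cite{Del68}. So, for $\alpha\in H^2(V,\Q_\ell/\Z_\ell(1))$, the class $a_\ell(V)\alpha$ is the sum of a class coming from $H^2(V,\Q_\ell(1))$ and a geometrically trivial class. By \eqref{eq:t}, $t$ times the latter becomes constant on $W$. Hence the Brauer class of $2ta_\ell(V)g^*\alpha$ lies in $\mathcal D$. As $\mathcal D$ is divisible, the inclusion follows.

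Let $F$ be a non-archimedean completion of $L$, and let $\theta\in H^2(V_F,\Q_\ell(1))$. We must show that $g^*\theta$ vanishes on 0-cycles of degree 0. By Bertini's theorem, such a cycle lies on a nice curve $Z\subset W_F$. Let $J$ be its Jacobian. After replacing $V_F$ by its product with a projective space, we may assume that $Z\to V_F$ is a closed immersion. Divisor classes vanish at closed points, so we may also assume that $\theta|_Z$ has degree 0. By \eqref{eq:t}, the sequence
\[ 0\to H^1(\ol Z,\Q_\ell(1))\to H^2_c(\ol V\setminus\ol Z,\Q_\ell(1))\to H^2(\ol V,\Q_\ell(1))\to H^2(\ol Z,\Q_\ell(1)) \]
is exact. Up to sign, the component of $\theta|_Z$ in $H^1(F,V_\ell J)$ is the class of the extension obtained by pulling back this sequence along the geometric class of $\theta$.

If $\ell$ is not the residue characteristic, then $H^1(F,V_\ell J)=0$. Otherwise the extension is de Rham, since the cohomology of a smooth variety is de Rham \cite{Kis02}. Its class then lies in $H^1_g(F,V_\ell J)$, which is spanned by the image of $J(F)$ by \cite[Example 3.11]{BK90}. In both cases, $\theta|_Z$ is a linear combination of divisor classes and a constant class, so it vanishes on 0-cycles of degree 0.

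At an infinite place, a divisible group evaluates to zero. Thus $\mathcal D$ is negligible everywhere. Finally, let $y$ be an adelic point and let $h$ be a closed point of $W$. Then $\deg(h)y$ and $h$ pair equally with $\mathcal D$, so $y$ is orthogonal to $\deg(h)\mathcal D=\mathcal D$.
\end{proof}

The next lemma is a relative version of \cite[Theorem D]{BN23}, which treats varieties whose geometric Picard group is finitely generated and torsion-free.

\begin{lemma}\label{lem:wild}
There is a finite set $T_0$ of places of $L$ such that, for $w\notin T_0$ and $p\nmid t$, the elements of $g^*\Br(V_F)\{p\}$ are negligible over $F$ in each of the following cases:
\begin{enumerate}
\item $w\nmid p$ and $F$ is any finite extension of $L_w$;
\item $w\mid p$ and $F=L_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the Albanese variety of $V$ and let $q=\dim A$. Choose $T_0$ so that each $w\notin T_0$ is finite, odd and unramified over $\Q$, so that $g$ extends to smooth projective models at $w$, and so that the special fibre $V_0$ of $V$ has $h^0(V_0,\Omega^1)=q$.

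Let $\operatorname{fil}_i$ be the filtration of $\Br(V_F)\{p\}$ by Kato's Swan conductor \cite{Kat89}. In case (1), $\operatorname{fil}_0$ is the whole group. A class in $\operatorname{fil}_0$ is evaluated through its residue in $H^1(V_0,\Q_p/\Z_p)$ \cite[\S3]{BN23}. By \eqref{eq:t} and the surjectivity of specialisation for fundamental groups, this residue becomes constant on the special fibre of $W$. So $g^*\operatorname{fil}_0$ is negligible, which proves (1).

In case (2), we use two facts from \cite[\S2 and Theorem B]{BN23}. First, if $p\alpha\in\operatorname{fil}_0$, then the conductor of $\alpha$ is at most $p/(p-1)$, and hence at most 1. Second, the refined Swan conductor embeds $\operatorname{fil}_1/\operatorname{fil}_0$ in $H^0(V_0,\Omega^1)$. Therefore the $p$-torsion of $\Br(V_F)\{p\}/\operatorname{fil}_0$ has dimension at most $q[F:\Q_p]$.

Fix a morphism $V\to A$ over $L$ that induces an isogeny on Albanese varieties. It is constant on $g(W)$. By Tate duality, the characters of $A(F)$ are given by classes in $\Br(A_F)$, and these contain a divisible $p$-primary group $\mathcal A$ of corank $q[F:\Q_p]$. Only finitely many elements of $\mathcal A$ pull back into $\operatorname{fil}_0$. Indeed, such elements kill the norms of differences of points in one residue disc of $V$ over a fixed unramified extension, and the images of these cycles generate an open subgroup of $A(F)$.

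Comparing coranks, we find that $\mathcal A$ surjects onto $\Br(V_F)\{p\}/\operatorname{fil}_0$. Since $\mathcal A$ becomes constant on $W$, this proves (2).
\end{proof}

\begin{prop}\label{prop:limit}
Let $h$ be a 0-cycle of degree $\delta>0$ on $W$, let $n\geq1$, and let $\frakS$ be the set of primes dividing $2n\delta t$. Let $N$ be a multiple of $2t\prod_{\ell\in\frakS}a_\ell(V)$. For every $y\in W(\A_L)^{\Br[N]}$, there is an extension $L'/L$ of degree congruent to $1$ modulo $n$ such that $g(y)\in V(\A_{L'})^{\Br}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:div}, $g(y)$ is orthogonal to $\Br(V)\{p\}$ for $p\in\frakS$. The same holds for almost all other $p$, because the cycles $\delta y_w-h$ pair trivially with $g^*\Br(V)\{p\}$ at every place. For $w\notin T_0$, this is Lemma \ref{lem:wild}. At infinite places it holds since $p$ is odd. For finite $w\in T_0$, the cycle lies on a nice curve over $L_w$, whose group $\Pic^0$ is $p$-divisible for almost all $p$.

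By corestriction, orthogonality to the $p$-primary part persists over every finite extension of $L$. It remains to treat a finite set $\frakS_1$ of primes, disjoint from $\frakS$.

Put $N_1=\prod_{p\in\frakS_1}a_p(V)$. Let $T$ consist of the finite places that lie in $T_0$ or above $\frakS_1$. For $w\in T$, the cohomology class of $\delta y_w-h$ modulo $N_1$ is geometrically trivial. For each $\ell\mid n$, its restriction to a Sylow $\ell$-subgroup of the local Galois group therefore vanishes. So the degrees of the extensions of $L_w$ that kill it have greatest common divisor prime to $n$. Hence there is an integer $m\equiv1\pmod n$ such that, for every $w\in T$, the class is killed by an \'etale $L_w$-algebra of degree $m$.

By weak approximation and Hilbert's irreducibility theorem, there is an extension $L'/L$ of degree $m$ with these completions and with $a_p(V_{L'})=a_p(V)$ for $p\in\frakS_1$. For such $p$, the cycles $\delta y_w-h$ pair trivially with $g^*\Br(V_{L'})\{p\}$ at every place of $L'$. Above $T$ this follows from Lemma \ref{lem:div} over $L'$, and at the other finite places from Lemma \ref{lem:wild}(1). Since $p\nmid\delta$, the result follows.
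\end{proof}

\section{From rational points to 0-cycles}\label{sec:main}

\begin{thm}\label{thm:approx}
Let $X$ be a smooth, proper, geometrically integral variety over $k$, let $f:Y\to X$ be a torsor under a linear algebraic group, and let $z\in Z_0^d(X_{\A_k})^{\Br}$. Let $L$ range over the finite extensions of $k$.
\begin{enumerate}
\item For every $N$, the cycle $z$ is approximated by the points of the sets $X(\A_L)^{f,\Br_{nr}[N]}$.
\item If $f$ satisfies \textup{(A)}, then $z$ is approximated by the points of the sets $X(\A_L)^{f,\Br_{nr}}$.
\item If $X$ has an admissible fibration such that a smooth projective model of the geometric generic fibre has finite \'etale fundamental group, then $z$ is approximated by the points of the sets $X(\A_L)^{\etBr}$.
\end{enumerate}
\end{thm}

\begin{proof}
The obstruction sets are functorial. After a birational modification, we may thus assume that $X$ is nice and that the fibration is a morphism to $\Spec k$ or to $C\times(\PP^1)^r$. Part (1) then follows from Theorem \ref{thm:desc} with $B=\Spec k$.

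(2) Fix $n$. Choose $B^0$ so that the components of the fibres above it are contracted by the Albanese maps. Let $H$, $c_0$ and $\delta$ be as in Theorem \ref{thm:desc}, and let $Y^c$ be a smooth projective $H$-equivariant compactification of $Y$. Let $t$ be the order of the torsion of $\pi_1^{ab}$ of a geometric component of $Y^c$, and let $\frakS$ be the set of primes dividing $2n\delta t$.

We need an integer $N$ that is independent of $L$ and $\tau$. Let $\calG$ be the image of $\Gal(\ol k/k)$ in
\[ \prod_{\ell\in\frakS}\Aut H^2(\ol{Y^c},\Q_\ell/\Z_\ell(1)), \]
and let $\calG^+$ be the group generated by $\calG$ and the image of $H(\ol k)$. The intersection of the Frattini subgroups of the open subgroups of $\calG$ of index at most $c_0$ defines a finite Galois extension $k_1/k$. If $[L\cap k_1:k]\leq c_0$, then the image of $\Gal(\ol k/L)$ has index at most $c_0$ in $\calG$. Hence, for $\tau\in H^1(L,H)$, the image of the twisted action has index at most $c_0|H|^2$ in $\calG^+$. There are only finitely many such subgroups. So there is an $N$ that is divisible by $2t\prod_{\ell\in\frakS}a_\ell(V)$ for all these $L$ and $\tau$, and for all geometrically integral components $V$ of $(Y^c)^\tau$.

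Apply Theorem \ref{thm:desc} with this $N$ and $k_1$, and let $y\in W^0(\A_L)$ be one of the resulting points. Let $V$ be the component of $(Y^c)^\tau$ containing $W^0$. After changing the compactification, we have a morphism $g:W\to V$, and the Albanese map of $V$ is constant on its image. By Proposition \ref{prop:limit}, $y\in Y^\tau(\A_{L'})^{\Br_{nr}}$ for some extension $L'/L$ of degree congruent to 1 modulo $n$. The 0-cycle on $X$ defined by $y$ over $L'$ is congruent modulo $n$ to the one defined over $L$. This proves (2).

(3) We first reduce to the case $B=\Spec k$. Over a dense open subset $B^0$, the fibres $X_b$ are nice, have the same finite geometric fundamental group, and have a 0-cycle of a fixed degree $\delta>0$. Let $t$ be the order of the abelianisation of this group, and define $\frakS$ as above. Let $B'\to B^0$ be the cover defined by the Frattini subgroup of the monodromy group on $\prod_{\ell\in\frakS}H^2(X_{\ol\eta},\Q_\ell/\Z_\ell(1))$. For $b$ inert in $B'$ and $\ell\in\frakS$, the integers $a_\ell(X_b)$ do not depend on $b$. By Corollary \ref{cor:fib}, and by Proposition \ref{prop:limit} with $W=V=X_b$, the cycle $z$ is approximated by points of the sets $X_b(\A_L)^{\Br}$.

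We may thus assume that $\pi_1(\ol X)$ is finite. Take the Galois closure over $X$ of a model of the universal cover of $\ol X$ over a finite extension. This is a finite torsor with simply connected geometric components. By (2), $z$ is approximated by points of sets $V(\A_L)^{\Br}$, where $V$ is a nice variety mapping to $X_L$ and $\ol V$ is simply connected. Any finite torsor on $X_L$ becomes constant on $V$, so $V\to X_L$ factors through one of its twists. Hence $V(\A_L)^{\Br}$ maps into $X(\A_L)^{\etBr}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a smooth, proper, geometrically integral variety over $k$. For finite extensions $L/k$, define $\mathcal X_L\subset X(\A_L)$ in one of the following ways:
\begin{enumerate}
\item $\mathcal X_L=X(\A_L)^{f,\Br_{nr}}$, where $f$ is a torsor under a linear algebraic group satisfying \textup{(A)};
\item $\mathcal X_L=X(\A_L)^{\etBr}$, where $X$ is as in Theorem \ref{thm:approx}(3).
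\end{enumerate}
If $\mathcal X_L\neq\emptyset$ implies $X(L)\neq\emptyset$ for every $L$, then Conjecture \ref{conj}(a) holds for $X$. If $X(L)$ is dense in $\mathcal X_L$ for every $L$, up to connected components at the infinite places, then Conjecture \ref{conj}(b) holds for $X$.
\end{thm}

\begin{proof}
Let $z\in Z_0^d(X_{\A_k})^{\Br}$, and fix $n$ and $S$. By Theorem \ref{thm:approx}, there are a global 0-cycle $z_0$, integers $n_i$ and points $x_i\in\mathcal X_{L_i}$ such that $z_0+\sum n_ix_i$ has degree $d$ and agrees with $z$ in $\CH_0(X_{k_v})/n$ for $v\in S$. Replacing each $x_i$ by a point of $X(L_i)$ gives a global 0-cycle of degree $d$. The class of a local point in $\CH_0/n$ is locally constant. So, under the density assumption, we can choose these points without changing the classes at $S$.
\end{proof}

The next lemma shows that Theorem \ref{thm:main} contains \cite[Theorem 5.1]{BB}. We put $Z=Y/G^0$, where $G^0$ is the identity component of $G$. This is a finite \'etale cover of $X$. Since $G^0$ is geometrically rational, the Albanese map of a component $Y_0$ of $\ol Y$ factors through the corresponding component $Z_0$ of $\ol Z$.

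\begin{lemma}\label{lem:A}
Hypothesis \textup{(i)} implies that the Albanese variety of $Y$ is trivial, so that \textup{(A)} holds with $B=\Spec k$. Condition \textup{(A)} also holds if the Albanese image of $Y_0$ is a curve and the Albanese variety of $X$ has finite Tate-Shafarevich group.
\end{lemma}

\begin{proof}
Let $Y^c$ be a nice compactification of $Y$, with Picard variety $A$. If $\Br(Y^c)/\Br_0(Y^c)=H^1(k,\Pic\ol{Y^c})$ is finite, then $H^1(k,A)$ is finite. This forces $A=0$, since otherwise $H^1(k,A[2])$ is infinite while $A(k)/2$ is finite.

For the second assertion, consider the algebraic closure in $\ol k(Z_0)$ of the function field of the Albanese image. It is stable under $\Gal(\ol k(Z_0)/k(X))$. Its field of invariants is algebraically closed in $k(X)$, and is the function field of a nice curve $C$. The Jacobian of $C$ is an isogeny factor of the Albanese variety of $X$. So $X\dashrightarrow C$ is an admissible fibration with the required property.
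\end{proof}

\begin{thm}\label{thm:WA}
Let $X$ be a smooth, proper, geometrically integral variety over $k$, and let $f:Y\to X$ be any torsor under a linear algebraic group $G$. If $X(L)$ is dense in $X(\A_L)^{f,\Br_{nr}}$ for every finite extension $L/k$, then Conjecture \ref{conj} holds for $X$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that $Z_0$ has trivial Albanese variety. Suppose not. Over some totally imaginary finite extension $K/k$, the group $G/G^0$ is constant, $Y_0$ has a rational point $y_0$, and there is a non-constant morphism $a:Z_0\to A$ to a geometrically simple abelian variety with all its endomorphisms defined over $K$. By \cite[Theorem 1.2]{MR18}, there is a non-trivial finite extension $L/K$ with $A(L)=A(K)$. Let $\sigma_1\neq\sigma_2$ be complex embeddings of $L$ that agree on $K$. They define distinct places.

Put $x_0=f(y_0)$. Choose a complex point $y_1$ of $Y_0$ whose image in $A$ differs from the images of the finitely many points of $Z_0$ above $x_0$. The adelic point equal to $y_1$ at $\sigma_1$ and to $y_0$ elsewhere is orthogonal to the Brauer group. So its image in $X(\A_L)$ is a limit of points $x\in X(L)$.

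Since $X$ is proper, the fibres of $Z$ above $X(L)$ fall into finitely many isomorphism classes of $G/G^0$-torsors. Each non-trivial class is non-trivial at some finite place. Hence, for $x$ close enough to our adelic point, the fibre $Z_x$ is trivial. So $x$ lifts to a point $x'\in Z_0(L)$ that is close to the image of $y_1$ at $\sigma_1$, and close to a point above $x_0$ at $\sigma_2$. But $a(x')\in A(K)$ has the same image under $\sigma_1$ and $\sigma_2$. This contradicts the choice of $y_1$.
\end{proof}

\section{Some applications}\label{sec:app}

\subsection{Elliptic surfaces and abelian fibrations}
Condition (A) allows the fibres themselves to have a non-trivial Albanese variety.

\begin{cor}
Suppose that $X$ has an admissible fibration whose geometric generic fibre is birational to an abelian variety with trivial $\ol k$-trace. Then the conclusions of Theorems \ref{thm:approx}(2) and \ref{thm:main}(1) hold for every torsor on $X$ under a linear algebraic group. They also hold for the intersection of the obstruction sets of any finite family of such torsors.
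\end{cor}

\begin{proof}
The components of the geometric generic fibre of $Z=Y/G^0$ over $B$ are birational to abelian varieties isogenous to the given one. They have no non-constant map to an abelian variety defined over $\ol k$, so (A) holds. For a finite family of torsors, use their fibre product.
\end{proof}

For instance, the corollary applies, with no assumption on Tate-Shafarevich groups, to every surface fibred over $\PP^1$ in curves of genus one with non-constant $j$-invariant. Multiple fibres are allowed.

\subsection{The \'etale-Brauer set for 0-cycles}
The introduction of \cite{BB} predicts, as a consequence of the conjectures on 0-cycles, that the set $Z_0^1(X_{\A_k})^{\etBr}$ defined there has the same image as the Brauer-Manin set in the local Chow groups modulo $n$. We obtain this in the following cases, with no hypothesis on rational points.

\begin{cor}
Let $X$ be as in Theorem \ref{thm:approx}(3). For all $d$, all $n\geq1$ and all finite sets $S$ of places, the sets $Z_0^d(X_{\A_k})^{\etBr}$ and $Z_0^d(X_{\A_k})^{\Br}$ have the same image in $\prod_{v\in S}\CH_0(X_{k_v})/n$.
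\end{cor}

\begin{proof}
The first set is contained in the second by \cite[\S3]{BB}. It contains every combination of degree $d$ of points $x_i\in X(\A_{L_i})^{\etBr}$, since the finite set of fields $L_i$ serves for all torsors at once. Now apply Theorem \ref{thm:approx}(3).
\end{proof}

This is unconditional for all $X$ with $\pi_1(\ol X)$ finite. For an example with infinite fundamental group, let $K$ be a K3 surface with a fixed-point-free involution, and let $D$ be a double cover of $\PP^1$ of positive genus. The quotient of $K\times D$ by the diagonal involution is fibred over $\PP^1$ in K3 surfaces, and it has $K\times D$ as an \'etale cover.

\begin{remark}
We have not removed condition (A) from the Hasse principle statement, nor from the statement in which density is assumed only up to connected components at the infinite places. Nor have we treated the \'etale-Brauer obstruction for arbitrary fundamental groups. The first missing case is that of a two-dimensional Albanese image. For an abelian surface and the trivial torsor, density up to connected components follows from the finiteness of its Tate-Shafarevich groups over all finite extensions. Removing (A) would therefore deduce Conjecture \ref{conj} for every abelian surface from that finiteness, which our method does not do. By Theorem \ref{thm:approx}(1), for a single torsor the only missing step is the passage from each finite level $N$ to the whole Brauer group over one number field.
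\end{remark}

\begin{thebibliography}{CTP00}

\bibitem[Bal26]{Bal26} F. Balestrieri, \emph{Connected descent and Brauer-Manin set for 0-cycles}, arXiv:2611.30562.

\bibitem[BB]{BB} F. Balestrieri and J. Berg, \emph{Descent and \'etale-Brauer obstructions for 0-cycles}, arXiv:2202.08120.

\bibitem[BGN+]{BGN} F. Balestrieri, A. Greven, R. Newton, S. Sankar, K. Santicola and M. Trip, \emph{Refined obstructions to local-global principles for 0-cycles}, arXiv:2605.08972.

\bibitem[BN21]{BN21} F. Balestrieri and R. Newton, \emph{Arithmetic of rational points and zero-cycles on products of Kummer varieties and K3 surfaces}, Int. Math. Res. Not. (2021).

\bibitem[BK90]{BK90} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[BN23]{BN23} M. Bright and R. Newton, \emph{Evaluating the wild Brauer group}, Invent. Math. \textbf{234} (2023).

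\bibitem[Bri15]{Bri15} M. Brion, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. \textbf{279} (2015).

\bibitem[CGR06]{CGR06} V. Chernousov, P. Gille and Z. Reichstein, \emph{Resolving $G$-torsors by abelian base extensions}, J. Algebra \textbf{296} (2006).

\bibitem[CT95]{CT95} J.-L. Colliot-Th\'el\`ene, \emph{L'arithm\'etique du groupe de Chow des z\'ero-cycles}, J. Th\'eor. Nombres Bordeaux \textbf{7} (1995).

\bibitem[CTP00]{CTP00} J.-L. Colliot-Th\'el\`ene and B. Poonen, \emph{Algebraic families of nonzero elements of Shafarevich-Tate groups}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[Del68]{Del68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968).

\bibitem[Gab94]{Gab94} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. \textbf{87} (1994).

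\bibitem[GS18]{GS18} T. Geisser and A. Schmidt, \emph{Poitou-Tate duality for arithmetic schemes}, Compos. Math. \textbf{154} (2018).

\bibitem[Har94]{Har94} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994).

\bibitem[HW16]{HW16} Y. Harpaz and O. Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. \textbf{183} (2016).

\bibitem[HW20]{HW20} Y. Harpaz and O. Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[Ier21]{Ier21} E. Ieronymou, \emph{The Brauer-Manin obstruction for zero-cycles on K3 surfaces}, Int. Math. Res. Not. (2021).

\bibitem[Ier22]{Ier22} E. Ieronymou, \emph{Applications of the fibration method to the Brauer-Manin obstruction to the existence of zero-cycles on certain varieties}, arXiv:2201.01178.

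\bibitem[Kat89]{Kat89} K. Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989).

\bibitem[Kis02]{Kis02} M. Kisin, \emph{Potential semi-stability of $p$-adic \'etale cohomology}, Israel J. Math. \textbf{129} (2002).

\bibitem[Lia13]{Lia13} Y. Liang, \emph{Arithmetic of 0-cycles on varieties defined over number fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem[Lin]{Lin} Nguyen Manh Linh, \emph{On the descent conjecture for rational points and zero-cycles}, arXiv:2305.13228.

\bibitem[MR18]{MR18} B. Mazur and K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. \textbf{140} (2018).

\bibitem[MB89]{MB89} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{22} (1989).

\bibitem[Pas79]{Pas79} I. B. S. Passi, \emph{Group rings and their augmentation ideals}, Lecture Notes in Math. 715, Springer, 1979.

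\bibitem[Sai89]{Sai89} S. Saito, \emph{Some observations on motivic cohomology of arithmetic schemes}, Invent. Math. \textbf{98} (1989).

\bibitem[Ser89]{Ser89} J.-P. Serre, \emph{Lectures on the Mordell-Weil theorem}, Vieweg, 1989.

\bibitem[Ser92]{Ser92} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Sko99]{Sko99} A. N. Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. \textbf{135} (1999).

\bibitem[Zha25]{Zha25} H. Zhang, \emph{Abelianized descent obstruction for 0-cycles}, arXiv:2506.22980.

\end{thebibliography}
\end{document}
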